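\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}
\theoremstyle{remark}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal O}
\newcommand{\pp}{\mathfrak p}
\newcommand{\Nm}{\mathrm N}

\title[Lattices with few distances]{A short proof that the hexagonal lattice has the fewest distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Moree and Osburn that the hexagonal lattice has the smallest Erd\H{o}s number among planar lattices, and that the lattices with Erd\H{o}s number below a given bound form, up to similarity, a finite and explicit set. The comparison of lattices comes down to Lagrange's bound for the minimum of a binary quadratic form and the identity $\sum_{k\mid c}\varphi(k)=c$. It needs no computer, and its only numerical input is $\zeta(2)<2$.
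\end{abstract}

\maketitle

\section{Introduction}

In 1946 Erd\H{o}s \cite{Erdos} asked how few distinct distances $N$ points in the plane can determine, and observed that a piece of the square lattice determines only $O(N/\sqrt{\log N})$. It is natural to ask which lattice does best. To a lattice $L=\mathbb Zv_1+\mathbb Zv_2$ in $\mathbb R^2$ one attaches the quadratic form $f(X,Y)=|Xv_1+Yv_2|^2$. Let $N_L(x)$ be the number of distinct values in $(0,x]$ that $f$ takes on $\mathbb Z^2$. The \emph{population fraction} and the \emph{Erd\H{o}s number} of $L$ are
$$F_L=\lim_{x\to\infty}\frac{N_L(x)\sqrt{\log x}}{x},\qquad E_L=F_L\cdot\operatorname{covol}(L),$$
where the value $\infty$ is allowed. The existence of the limit will come out of the proof. Two lattices are called \emph{homothetic} if they are isometric after scaling to covolume 1. Such lattices have the same Erd\H{o}s number.

Conway and Sloane \cite{CS} found the lattices of minimal Erd\H{o}s number in dimensions 3 to 8. For the plane they referred to a preprint of W.~D.~Smith, which remained unpublished and which we have not seen. The planar case was settled by Moree and Osburn \cite{MO}, and the aim of this note is to give a simpler proof of their result. Let $\Sigma$ be the hexagonal lattice of covolume 1, whose form is a multiple of $X^2+XY+Y^2$.

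\begin{Thm}[Moree and Osburn]\label{main}
Every two-dimensional lattice $L$ that is not homothetic to $\Sigma$ satisfies
\begin{equation}\label{ineq}
E_L>E_\Sigma=2^{-3/2}3^{1/4}\prod_{p\equiv2\ (\mathrm{mod}\ 3)}\Bigl(1-\frac1{p^2}\Bigr)^{-1/2}.
\end{equation}
Furthermore, for each real $r$ there are, up to homothety, only finitely many lattices with $E_L<r$, and they can be explicitly determined.
\end{Thm}

The numerical value $E_\Sigma=0.553311775832479\cdots$ is given in \cite{MO}. We shall not use it.

\subsection{On the proof of Moree and Osburn}
The proof in \cite{MO} starts from Bernays' formula \cite{B} for the population fraction of a form of discriminant $D$. This is made explicit by means of theorems of Kaplan and Williams \cite{KW} and Sun and Williams \cite{SW} on the genera that represent a given integer. Gauss's formula for the number of genera and a delicate lower bound for Euler's function \cite{CLMS} then bound $|D|$, in cases that depend on $D$ modulo 32. The remaining discriminants are checked by computer. We know of no other published proof.

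We use none of the results just listed. Write $D=dc^2$ with $d$ a fundamental discriminant, and $E(D)$ for the Erd\H{o}s number. Two observations replace the case analysis and the computation.

First, ideals of equal norm lie in the same genus, and every ideal class contains an ideal of norm at most $\sqrt{|d|/3}$. So there are at most $\sqrt{|d|/3}$ genera of discriminant $d$. This crude bound is enough to give
$$E(d)^2\ge\frac{\sqrt3}4>\frac{\sqrt3}8\,\zeta(2)>E(-3)^2\qquad(d\ne-3).$$
Second, $cE(dc^2)/E(d)$ is a sum over the divisors $k$ of $c$ in which the term of $k$ is at least $\varphi(k)$. Hence $E(dc^2)\ge E(d)$, and the same estimate gives strict inequality if $d=-3$ and $c>1$.

These two arguments, which we have not seen applied to this problem before, are given in Section~\ref{proof}. Sections~\ref{count} and~\ref{formula} derive the formula for $E(D)$ that they need. There we quote only the basic theory of class groups of forms, the prime ideal theorem and the Landau--Selberg--Delange theorem.

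\section{Counting the values of a binary quadratic form}\label{count}

We call $L$ \emph{arithmetic} if its form is a real multiple of a form with integer coefficients. The other lattices are disposed of by an observation of K\"uhnlein \cite{K}.

\begin{Prop}\label{nonarith}
If $L$ is not arithmetic, then $E_L=\infty$.
\end{Prop}

\begin{proof}
Suppose that $f$ takes a value $t>0$ at more than four points of $\mathbb Z^2$. A line through the origin contains at most two of them, so three of them, say $(X_i,Y_i)$, are pairwise non-proportional. The equations $f(X_i,Y_i)/t=1$ form a linear system over $\mathbb Z$ for the three coefficients of $f/t$, with determinant $\pm\prod_{i<j}(X_iY_j-X_jY_i)\ne0$. Thus $f/t$ has rational coefficients, a contradiction. So each value is taken at most four times. Since $f\le x$ at $\gg x$ points, we get $N_L(x)\gg x$.
\end{proof}

An arithmetic lattice can be scaled so that its form is integral and primitive. From now on all forms $[a,b,e]=aX^2+bXY+eY^2$ are integral, primitive and positive definite, and their \emph{values} are the positive integers they represent. The discriminant $b^2-4ae$ can be written uniquely as $dc^2$, where $d<0$ is a fundamental discriminant and $c\ge1$ is the \emph{conductor}. The corresponding lattice has covolume $c\sqrt{|d|}/2$.

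\subsection{On class groups and their primes}
Fix $d$. Let $\OO$ be the ring of integers of $\mathbb Q(\sqrt d)$, let $w$ be its number of units, and let $\chi=(\frac d\cdot)$. Thus $w=6$ for $d=-3$, $w=4$ for $d=-4$, and $w=2$ otherwise. Let $q_p$ be the norm of a prime ideal above the prime $p$, so that $q_p=p^2$ if $\chi(p)=-1$ and $q_p=p$ otherwise. Note that
\begin{equation}\label{local}
1-\frac1{q_p}\ge\Bigl(1-\frac1p\Bigr)\Bigl(1-\frac{\chi(p)}p\Bigr),\quad\text{with equality if }\chi(p)\ne1.
\end{equation}
We put
$$\Pi_d=\prod_{\chi(p)\ne1}\Bigl(1-\frac1{q_p}\Bigr)^{-1},\qquad \delta_k=\prod_{p\mid k}\Bigl(1-\frac1{q_p}\Bigr).$$

For $k\ge1$ let $H_k$ be the ring class group of conductor $k$. This is the group of fractional ideals of $\OO$ prime to $k$, modulo the subgroup generated by the ideals $\beta\OO$ with $\beta\in\OO$ congruent modulo $k\OO$ to a rational integer prime to $k$. By a \emph{genus} we simply mean a coset of the subgroup of squares $H_k^2$. We put
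$$h_k=|H_k|,\qquad g_k=[H_k:H_k^2].$$
Below, `ideal' means a non-zero integral ideal of $\OO$. We recall three textbook facts.
\begin{itemize}
\item[(a)] $H_k$ is isomorphic to the group of proper equivalence classes of forms of discriminant $dk^2$. The values of a form that are prime to $k$ are exactly the norms of the ideals in the corresponding class \cite[Theorem 7.7, Propositions 7.20 and 7.22]{Cox}.
\item[(b)] Each class of forms contains exactly one \emph{reduced} form $[a,b,e]$, that is, one with $|b|\le a\le e$, and with $b\ge0$ if $|b|=a$ or $a=e$. The inverse class contains $[a,-b,e]$ \cite[Theorems 2.8 and 3.9]{Cox}.
\item[(c)] The natural map $H_k\to H_1$ is onto, and the class number formulae
$$L(1,\chi)=\frac{2\pi h_1}{w\sqrt{|d|}},\qquad \frac{h_k}{h_1}=\frac{2k}w\prod_{p\mid k}\Bigl(1-\frac{\chi(p)}p\Bigr)\quad(k>1)$$
hold; see \cite[Chapter 6]{Dav} and \cite[Theorem 7.24 and its proof]{Cox}.
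\end{itemize}

We also need two standard analytic results. The first is Landau's prime ideal theorem for ray classes \cite{L}. It applies because the classes of $H_k$ are unions of equally many ray classes modulo $k$.

\begin{Thm}\label{pit}
For fixed $d$ and $k$ and every class $A\in H_k$,
$$\sum_{\pp\in A,\ \Nm\pp\le x}\log\Nm\pp=\frac x{h_k}+O\Bigl(\frac x{\log^2x}\Bigr).$$
\end{Thm}

The sum may be restricted to the prime ideals $\pp$ above split primes, since the others contribute $O(\sqrt x)$. The second result is a weak form of the Landau--Selberg--Delange theorem; see \cite[Theorem 1]{GK}.

\begin{Thm}\label{lsd}
Let $u$ be a multiplicative function with $|u|\le1$, and suppose that $\sum_{p\le x}u(p)\log p=\alpha x+O(x/\log^2x)$ with $0\le\alpha\le1$. Then, with the convention $1/\Gamma(0)=0$,
$$\sum_{n\le x}u(n)=\frac{x(\log x)^{\alpha-1}}{\Gamma(\alpha)}\prod_p\Bigl(\Bigl(1-\frac1p\Bigr)^{\alpha}\sum_{j\ge0}\frac{u(p^j)}{p^j}\Bigr)+O\Bigl(\frac x{\log x}\Bigr).$$
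\end{Thm}

\subsection{On values prime to the conductor}
Fix $k$. Let $\xi(n)=1$ if $n$ is prime to $k$ and is the norm of an ideal, and let $\xi(n)=0$ otherwise. Thus $\xi(n)=1$ exactly when $n$ is a product of numbers $q_p$ with $p\nmid k$, and $\xi$ is multiplicative.

Consider an ideal prime to $k$. Since $\pp\bar\pp=(\Nm\pp)\OO$, \emph{replacing a prime factor $\pp$ by its conjugate preserves the norm and multiplies the class by $[\pp]^{-2}$}. Any two ideals of the same norm are linked by such replacements. So if $\xi(n)=1$, all ideals of norm $n$ lie in one genus, which we denote by $\gamma(n)$. Clearly $\gamma(mn)=\gamma(m)\gamma(n)$ whenever $\xi(m)=\xi(n)=1$.

The next result is essentially due to Bernays \cite{B}, and so is the plan of its proof: count the integers that belong to a genus, then show that each class of the genus represents almost all of them. See \cite[Section 2]{BMO} for a sketch of that plan, which also uses Theorem~\ref{lsd} for the main term.

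\begin{Prop}\label{coprime}
Let $f$ be a form of discriminant $dk^2$. The number of values $n\le x$ of $f$ that are prime to $k$ is asymptotic to
$$\kappa\,\frac{\delta_k}{g_k}\,\frac x{\sqrt{\log x}},\qquad\text{where}\quad \kappa=\Bigl(\frac{2h_1\Pi_d}{w\sqrt{|d|}}\Bigr)^{1/2}.$$
\end{Prop}

\begin{proof}
Let $C\in H_k$ be the class of $f$, and let $S$ be the set of $n$ with $\xi(n)=1$ and $\gamma(n)=CH_k^2$. By (a), $S$ contains all the values to be counted.

We first count $S$. For a character $\psi$ of $H_k/H_k^2$, put $u(n)=\psi(\gamma(n))$ if $\xi(n)=1$ and $u(n)=0$ otherwise. For a split prime $p\nmid k$ we have $u(p)=\frac12\sum_{\Nm\pp=p}\psi(\pp)$. By Theorem~\ref{pit}, Theorem~\ref{lsd} applies to $u$, with $\alpha=1/2$ if $\psi$ is trivial and $\alpha=0$ if not. By orthogonality of characters, the number of $n\le x$ in $S$ is asymptotic to
$$\frac{\delta_k}{g_k}\,\frac x{\sqrt{\pi\log x}}\prod_p\Bigl(1-\frac1p\Bigr)^{1/2}\Bigl(1-\frac1{q_p}\Bigr)^{-1}.$$
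Comparing Euler factors with the help of \eqref{local}, we see that the square of the product is $L(1,\chi)\Pi_d$. By (c) this equals $\pi\kappa^2$.

It remains to show that almost all $n\in S$ are values of $f$. For $A\in H_k$, let $\omega_A(n)$ be the number of split primes $p\mid n$ that are norms of ideals in $A$. Suppose that $n\in S$ and that $\omega_A(n)\ge h_k$ for all $A$. Take an ideal of norm $n$, and write its class as $CA^2$. If it has a prime factor in $A$, conjugate that factor. If not, it has at least $h_k$ prime factors in $A^{-1}$, and we conjugate $h_k-1$ of them. In both cases the class is multiplied by $A^{-2}$. So $C$ contains an ideal of norm $n$, and $n$ is a value of $f$.

Hence the number of $n\le x$ in $S$ that are not values of $f$ is at most
$$2^{h_k}\sum_{A\in H_k}\ \sum_{n\le x}\xi(n)2^{-\omega_A(n)}.$$
By Theorem~\ref{pit}, Theorem~\ref{lsd} applies to each inner sum, with $\alpha=\frac12-\frac1{4h_k}$ if $A=A^{-1}$ and $\alpha=\frac12-\frac1{2h_k}$ otherwise. So the total is $o(x/\sqrt{\log x})$.
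\end{proof}

\section{On an explicit formula for the Erd\H{o}s number}\label{formula}

Values that have a factor in common with the conductor are handled by a change of variable. Reductions of this kind are well known; compare \cite{Pall, KW, SW} and, for a $p$-adic version, \cite{H}.

\begin{Prop}\label{split}
Let $f$ be a form of discriminant $dc^2$. There are forms $f_k$ of discriminant $dk^2$, one for each $k\mid c$, such that the set of values of $f$ is the disjoint union of the sets
$$\{(c/k)^2n:\ n\text{ is a value of $f_k$ prime to }k\}.$$
\end{Prop}

\begin{proof}
Passing to an equivalent form, we may assume that $f=[a,b',e']$ with $\gcd(a,c)=1$ \cite[Lemmas 2.3 and 2.25]{Cox}. We have $b'\equiv dc\pmod2$, and the substitution $X\mapsto X+tY$ adds $2at$ to $b'$. So we may also assume that $b'\equiv dc\pmod{2c}$, that is, $b'=bc$ with $b\equiv d\pmod2$. Then $ae'=c^2(b^2-d)/4$ is divisible by $c^2$, and hence so is $e'$. Thus $f=[a,bc,ec^2]$ for an integer $e$.

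Put $f_k=[a,bk,ek^2]$. It has discriminant $dk^2$, and it is primitive because its coefficients divide those of $f$. For $m=c/k$ we have
$$f(mX,Y)=m^2f_k(X,Y),$$
so each of our sets consists of values of $f$. Conversely, given a value $f(X,Y)$, put $m=\gcd(X,c)$ and $k=c/m$. Then $f(X,Y)=m^2n$, where $n=f_k(X/m,Y)\equiv a(X/m)^2\pmod k$ is prime to $k$. Finally, the sets are disjoint, since $\gcd(m^2n,c^2)=m^2$ whenever $n$ is prime to $c/m$.
\end{proof}

\begin{Thm}\label{explicit}
If the form of $L$ has discriminant $dc^2$, then $E_L$ exists and depends only on this discriminant. Writing $E_L=E(dc^2)$, we have
\begin{equation}\label{fund}
E(d)^2=\frac{h_1\sqrt{|d|}}{g_1^2}\cdot\frac{\Pi_d}{2w}
\end{equation}
and
\begin{equation}\label{cond}
E(dc^2)=\frac{E(d)}c\sum_{k\mid c}\frac{g_1}{g_k}\,k^2\delta_k.
\end{equation}
\end{Thm}

\begin{proof}
Propositions~\ref{coprime} and~\ref{split} give $F_L=\kappa\sum_{k\mid c}(k/c)^2\delta_k/g_k$. Now multiply by the covolume $c\sqrt{|d|}/2$.
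\end{proof}

Everything in these formulae is explicit. The number $h_k$ counts the reduced forms of discriminant $dk^2$. The index $g_k$ is the order of the kernel of squaring on $H_k$, so it counts the classes equal to their own inverse. By (b), as Gauss observed,
\begin{equation}\label{amb}
g_k=\#\{\text{reduced }[a,b,e]\text{ of discriminant }dk^2:\ b=0,\ b=a\text{ or }a=e\}.
\end{equation}
Lastly, for an integer $y\ge|d|$ the primes $p>y$ contribute to $\Pi_d$ a factor between $1$ and $\prod_{n>y}(1-n^{-2})^{-1}=1+1/y$. So $E(dc^2)$ can be evaluated to any precision.

\begin{example}
The form $X^2+c^2Y^2$ has $d=-4$ and conductor $c$. Here $g_1=g_2=1$ and $g_3=g_4=g_8=g_{16}=2$. For $c=2,3,4,8,16$, its population fraction is therefore that of $X^2+Y^2$ multiplied by
$$\frac34,\quad\frac59,\quad\frac7{16},\quad\frac{23}{64},\quad\frac{87}{256},$$
respectively. This agrees with the values of Shanks and Schmid \cite{SS} that were recomputed in \cite[Section 4]{MO}.
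\end{example}

\section{Proof of Theorem 1}\label{proof}

We first compare the fundamental discriminants, then show that a conductor cannot lower the Erd\H{o}s number, and finally bound $d$ and $c$ in terms of $r$.

\begin{proof}
By Proposition~\ref{nonarith} we need only consider arithmetic lattices. The only reduced form of discriminant $-3$ is $[1,1,1]$, so this discriminant belongs exactly to the lattices homothetic to $\Sigma$. For $d=-3$ we have $h_1=g_1=1$ and $w=6$, and the prime $3$ contributes $3/2$ to $\Pi_d$. Hence \eqref{fund} gives
\begin{equation}\label{hex}
E(-3)^2=\frac{\sqrt3}8\prod_{p\equiv2\ (\mathrm{mod}\ 3)}\Bigl(1-\frac1{p^2}\Bigr)^{-1}<\frac{\sqrt3}8\,\zeta(2)<\frac{\sqrt3}4.
\end{equation}
In particular, $E_\Sigma$ has the value stated in \eqref{ineq}.

\smallskip
\emph{Fundamental discriminants.} A reduced form $[a,b,e]$ of discriminant $d$ takes the value $a$, and $|d|=4ae-b^2\ge3a^2$. By (a) and (b), every class of $H_1$ therefore contains an ideal of norm $a\le\sqrt{|d|/3}$, and so lies in the genus $\gamma(a)$. It follows that
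$$g_1\le\sqrt{|d|/3}.$$
As also $g_1\le h_1$, the first factor in \eqref{fund} is at least $\sqrt3$. For $d\ne-3$ the second factor is at least $1/4$: either $w=2$, or $d=-4$, in which case $w=4$ and the prime $2$ contributes $2$ to $\Pi_d$. By \eqref{hex},
\begin{equation}\label{gap}
E(d)^2\ge\frac{\sqrt3}4>E(-3)^2\qquad(d\ne-3).
\end{equation}

\smallskip
\emph{The conductor.} By (c), $H_k^2$ maps onto $H_1^2$, so $h_k/g_k\ge h_1/g_1$. For $k>1$ it follows from (c) and \eqref{local} that
$$\frac{g_1}{g_k}\,k^2\delta_k\ \ge\ \frac{h_1}{h_k}\,k^2\delta_k\ =\ \frac w2\,k\prod_{p\mid k}\frac{1-1/q_p}{1-\chi(p)/p}\ \ge\ \frac w2\,\varphi(k).$$
We insert this in \eqref{cond} and use $\sum_{k\mid c}\varphi(k)=c$ to obtain
\begin{equation}\label{mono}
E(dc^2)\ge\frac{1+\frac w2(c-1)}c\,E(d)\ge E(d).
\end{equation}
If $d=-3$ and $c>1$, the last inequality is strict, because $w=6$. Together with \eqref{gap} this shows that $E(dc^2)>E(-3)$ whenever $dc^2\ne-3$, which proves \eqref{ineq}.

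\smallskip
\emph{Finiteness.} In the three cases of \eqref{amb}, the number $|d|k^2$ factors as $2a\cdot2e$, $a(4e-a)$ and $(2a-b)(2a+b)$, respectively. In each case the first factor determines the form. Hence $g_k\le3\tau(|d|k^2)$, where $\tau(n)$ is the number of divisors of $n$.

Suppose now that $E(dc^2)<r$. From \eqref{mono}, \eqref{fund} and $h_1\ge g_1$ we get $r^2>E(d)^2\ge\sqrt{|d|}/(12g_1)$. Also $E(d)>1/3$, since $E(d)^2\ge\sqrt3/8$ by \eqref{hex} and \eqref{gap}. As $c\delta_c\ge\varphi(c)$, the term $k=c$ of \eqref{cond} then gives $r>\varphi(c)/(3g_c)$. Thus
$$\sqrt{|d|}<36r^2\tau(|d|)\qquad\text{and}\qquad\varphi(c)<9r\,\tau(|d|c^2).$$
The elementary estimates $\tau(n)\ll n^{1/8}$ and $\varphi(n)\gg n^{1/2}$ hold with effective constants. So the first inequality bounds $|d|$ effectively in terms of $r$, and the second then bounds $c$. This leaves a finite, explicit list of discriminants, whose Erd\H{o}s numbers are given by Theorem~\ref{explicit}. Up to homothety, the lattices with $E_L<r$ are those of the finitely many reduced forms whose discriminant $D$ is on this list and satisfies $E(D)<r$.
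\end{proof}

\begin{remark}
Schmutz Schaller \cite{Sch} conjectured that, for every $j$, the lattice $\Sigma$ maximizes the $j$-th smallest distance among lattices of covolume 1. For a given competing lattice, Theorem~\ref{main} confirms this for all large $j$. The case $j=1$ is Lagrange's inequality $3a^2\le4ae-b^2$ for reduced forms, which is exactly what we used to bound the number of genera.
\end{remark}

\begin{thebibliography}{99}

\bibitem{B} P.~Bernays, \emph{\"Uber die Darstellung von positiven, ganzen Zahlen durch die primitiven, bin\"aren quadratischen Formen einer nicht-quadratischen Diskriminante}, Dissertation, G\"ottingen, 1912.

\bibitem{BMO} D.~Brink, P.~Moree and R.~Osburn, Principal forms $X^2+nY^2$ representing many integers, \emph{Abh. Math. Semin. Univ. Hambg.} \textbf{81} (2011), 129--139; arXiv:1003.1094.

\bibitem{CLMS} Y.~Choie, N.~Lichiardopol, P.~Moree and P.~Sol\'e, On Robin's criterion for the Riemann hypothesis, \emph{J. Th\'eor. Nombres Bordeaux} \textbf{19} (2007), 357--372.

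\bibitem{CS} J.~H.~Conway and N.~J.~A.~Sloane, Lattices with few distances, \emph{J. Number Theory} \textbf{39} (1991), 75--90.

\bibitem{Cox} D.~A.~Cox, \emph{Primes of the Form $x^2+ny^2$}, Wiley, New York, 1989.

\bibitem{Dav} H.~Davenport, \emph{Multiplicative Number Theory}, 3rd ed., Springer, New York, 2000.

\bibitem{Erdos} P.~Erd\H{o}s, On sets of distances of $n$ points, \emph{Amer. Math. Monthly} \textbf{53} (1946), 248--250.

\bibitem{GK} A.~Granville and D.~Koukoulopoulos, Beyond the LSD method for the partial sums of multiplicative functions, \emph{Ramanujan J.} \textbf{49} (2019), 287--319; arXiv:1710.01389.

\bibitem{H} J.~Heimrath, Poisson statistics for values of binary quadratic forms in short intervals, preprint, 2026; arXiv:2611.32160.

\bibitem{KW} P.~Kaplan and K.~S.~Williams, The genera representing a positive integer, \emph{Acta Arith.} \textbf{102} (2002), 353--361.

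\bibitem{K} S.~K\"uhnlein, Partial solution of a conjecture of Schmutz, \emph{Arch. Math. (Basel)} \textbf{67} (1996), 164--172.

\bibitem{L} E.~Landau, \"Uber Ideale und Primideale in Idealklassen, \emph{Math. Z.} \textbf{2} (1918), 52--154.

\bibitem{MO} P.~Moree and R.~Osburn, Two-dimensional lattices with few distances, \emph{Enseign. Math. (2)} \textbf{52} (2006), 361--380; arXiv:math/0604163.

\bibitem{Pall} G.~Pall, The distribution of integers represented by binary quadratic forms, \emph{Bull. Amer. Math. Soc.} \textbf{49} (1943), 447--449.

\bibitem{Sch} P.~Schmutz Schaller, Geometry of Riemann surfaces based on closed geodesics, \emph{Bull. Amer. Math. Soc. (N.S.)} \textbf{35} (1998), 193--214.

\bibitem{SS} D.~Shanks and L.~P.~Schmid, Variations on a theorem of Landau. Part I, \emph{Math. Comp.} \textbf{20} (1966), 551--569.

\bibitem{SW} Z.-H.~Sun and K.~S.~Williams, On the number of representations of $n$ by $ax^2+bxy+cy^2$, \emph{Acta Arith.} \textbf{122} (2006), 101--171.

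\end{thebibliography}

\end{document}
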